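\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norma}[2]{\lVert#1\rVert_{#2}}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ginv}{g^{(-1)}}

\begin{document}

\title[A short proof of the decay estimate]{A short proof of the decay
  estimate for doubly degenerate parabolic equations with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Andreucci and Tedeev found the large time decay rate of integrable
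  solutions to a doubly degenerate parabolic equation with weight
  $e^{g(\abs{x})}$, where $g$ grows like a sublinear power, for solutions
  which are radial or compactly supported. We derive their estimate from an
  elementary logarithmic Sobolev inequality and one differential inequality.
  The proof uses neither symmetry nor boundedness of the support, so it also
  covers the non-radial case, which they left open. The same tools give their
  estimate of the support.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

We study non-negative solutions of the problem
\begin{alignat}{2}
  \label{eq:pde}
  f(x)\frac{\partial u}{\partial t}
  -\Div\big(f(x)u^{m-1}\abs{\nabla u}^{p-2}\nabla u\big)&=0\,,
  &\qquad&\text{in $\RN\times(0,+\infty)$,}
  \\
  \label{eq:initd}
  u(x,0)&=u_{0}(x)\,,&\qquad&x\in\RN\,,
\end{alignat}
where $f(x)=e^{g(\abs{x})}$, $0\le u_{0}f\in L^{1}(\RN)$,
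$u_{0}\not\equiv0$, and
\begin{equation}
  \label{eq:degen}
  N\ge2\,,\qquad p>1\,,\qquad k:=p+m-3>0\,.
\end{equation}
The function $g\in C([0,+\infty))\cap C^{1}((0,+\infty))$ vanishes at $0$, is
positive elsewhere, and satisfies, with constants
$0<\alpha_{1}\le\alpha_{2}$,
\begin{equation}
  \label{eq:powerlike}
  \alpha_{1}g(s)\le sg'(s)\le\alpha_{2}g(s)\,,\qquad s>0\,.
\end{equation}
Its inverse is denoted by $\ginv$. The spaces $L^{q}_{f}$ and $W^{1,q}_{f}$
are taken on $\RN$ with the measure $\di f=f(x)\di x$, while
$\norma{\cdot}{q}$ is the unweighted norm. Space integrals extend over $\RN$
unless a domain is shown. We also put
\begin{equation*}
  \beta=\frac{p-1}{p+m-2}\,,\qquad
  r_{0}=1+\frac{1}{\beta}=2+\frac{k}{p-1}\,,\qquad
  v=u^{1/\beta}\,.
\end{equation*}

\begin{definition}
  \label{d:weak}
  A function $u\ge0$ is a weak solution of \eqref{eq:pde}--\eqref{eq:initd}
  if
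  $v\in C((0,+\infty);L^{1+\beta}_{f})\cap
  L^{p}_{\mathrm{loc}}((0,+\infty);W^{1,p}_{f})$ and the following three
  conditions hold. First,
  \begin{equation*}
    \Big[\int u\psi\di f\Big]_{t_{1}}^{t_{2}}
    +\int_{t_{1}}^{t_{2}}\!\!\int\Big(-u\frac{\partial\psi}{\partial t}
    +\beta^{p-1}\abs{\nabla v}^{p-2}\nabla v\cdot\nabla\psi\Big)\di f\di t=0
  \end{equation*}
  for all $0<t_{1}<t_{2}$ and
  $\psi\in W^{1,2}_{\mathrm{loc}}((0,+\infty);L^{1+\beta}_{f})\cap
  L^{p}_{\mathrm{loc}}((0,+\infty);W^{1,p}_{f})$. Second,
  $\int u(t)\zeta\di f\to\int u_{0}\zeta\di f$ as $t\to0$, for all continuous
  $\zeta$ with compact support. Third,
  \begin{equation}
    \label{eq:mass}
    M:=\sup_{t>0}\int u(t)\di f<+\infty\,.
  \end{equation}
\end{definition}

This is the setting of Andreucci and Tedeev \cite{AT1}, without their
requirements that $p<N$, that $\alpha_{2}<\min(N,p/(p-1))$ and that $u$ be
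locally bounded. Condition \eqref{eq:mass} expresses the global integrability
assumed in that paper, where it is used in the stronger form of conservation
of mass \cite[(3.1)]{AT1}. In fact \eqref{eq:mass} by itself implies
$M=\norma{u_{0}f}{1}$; see Remark~\ref{r:mass}.

Our main purpose is to prove the following $\sup$ bound.

\begin{theorem}
  \label{t:sup}
  Let $u$ be a weak solution of \eqref{eq:pde}--\eqref{eq:initd}, and let
  $\alpha_{2}\le1$. If $\log(tM^{k})\ge\max(r_{0},g(1))$, then
  \begin{equation}
    \label{eq:sup}
    \norma{u(t)}{\infty}\le
    c\,\Big[\frac{\ginv(\log(tM^{k}))^{p}}{\log(tM^{k})}\Big]^{\frac1k}
    t^{-\frac1k}\,,
  \end{equation}
  with $c=c(N,p,m,\alpha_{1})$.
\end{theorem}

This contains Theorems 1.2 and 1.3 of \cite{AT1}, with the power of the mass
corrected as explained in Remark~\ref{r:factor}. Those theorems assume that
$1>\alpha_{2}\ge\alpha_{1}\ge\alpha_{2}/(\alpha_{2}+1)$ and that $u$ is
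radial, respectively compactly supported. The general non-radial case is posed
there as an open problem. The remaining result of that paper,
\cite[Theorem~1.4]{AT1}, follows from the same lemmas.

\begin{theorem}
  \label{t:fsp}
  Let $u$ be a weak solution of \eqref{eq:pde}--\eqref{eq:initd}, with
  $u_{0}=0$ for $\abs{x}>R_{0}$. Then for every $t>0$ the support of $u(t)$
  lies in the ball
  \begin{equation}
    \label{eq:fsp}
    \abs{x}\le c\,\ginv\big(\log(e+tM^{k})\big)\,,
  \end{equation}
  with $c=c(N,p,m,\alpha_{1},g(1),R_{0})$.
\end{theorem}

\subsection{Example: power function}
Let $g(s)=s^{\alpha}$, $0<\alpha\le1$, and $M=1$. For large $t$,
\eqref{eq:sup} reads
\begin{equation*}
  \norma{u(t)}{\infty}^{k}\le c\,t^{-1}(\log t)^{\frac{p}{\alpha}-1}\,.
\end{equation*}

\subsection{Example: Zygmund function}
Let $g(s)=s^{\alpha}[\log(b+s)]^{\lambda}$, where $b>1$, $\alpha,\lambda>0$
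and $\alpha+\lambda\le1$, and let $M=1$. Then for large $t$
\begin{equation*}
  \norma{u(t)}{\infty}^{k}\le
  c\,t^{-1}(\log t)^{\frac{p}{\alpha}-1}
  (\log\log t)^{-\frac{p\lambda}{\alpha}}\,.
\end{equation*}

\begin{remark}
  \label{r:factor}
  In \cite[(1.11)]{AT1} the right-hand side of \eqref{eq:sup} is printed with
  an additional factor $M^{-1}$. The proof there is carried out for $M=1$,
  where the two formulas agree, and the general case is deduced from the
  scaling $u\mapsto\lambda u(x,\lambda^{k}t)$. This scaling produces
  \eqref{eq:sup}, with no such factor. The printed bound follows from
  \eqref{eq:sup} if $M\le1$, or if $c$ may depend on $M$. It cannot hold for
  all $M$ with $c$ independent of $M$: on applying it to
  $\lambda u(x,\lambda^{k}t)$ and letting $\lambda\to+\infty$, one would find
  that $u$ decays strictly faster than the rate in \eqref{eq:sup}, contrary
  to the lower bound in \cite[Theorem~1.4]{AT2}.
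\end{remark}

Rates of the type \eqref{eq:sup} were obtained for the porous media equation
on Cartan--Hadamard manifolds in \cite{GM}, \cite{GMV}, \cite{MR}. For
\eqref{eq:pde} we know of two proofs. The one in \cite{AT1}, following
\cite{MR}, uses one dimensional Hardy inequalities to embed radial functions
of $W^{1,p}_{f}$ into $L^{q}_{f}$, and tracks the constant as $q\to p$. It
then combines two nested iterations of De~Giorgi type with a decay estimate in
$L^{r}_{f}$. Compactly supported solutions need a second embedding and the
bound \eqref{eq:fsp}. The later proof in \cite{AT2} constructs explicit
barriers. It reaches the range $\alpha_{2}<p$, which we do not treat, but it
applies to strong solutions with bounded and compactly supported data, and its
constants depend on the data.

Here we differentiate in time a Lebesgue norm whose exponent depends on time.
This method is due to Gross \cite{Gross} and to Davies and Simon \cite{DS}. It
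was adapted to nonlinear diffusion, to obtain power rates, in \cite{CG},
\cite{BG} and recently in \cite{Surig}. Taking an exponent of size $\log t$ is
an idea of Grillo and Muratori \cite{GM}, also used in \cite{AT1}. The first
part of Lemma~\ref{l:logsob} combines three known devices: integration by
parts along rays (see e.g.\ \cite{Kol}), the Euclidean Sobolev inequality for
the product of a function and the weight (as in \cite[Lemma~2.5]{AT1}), and
Jensen's inequality (see \cite{BCLS}).

What we add is the observation that a \emph{single} logarithmic Sobolev
inequality in $L^{1}$, at the length scale $\ginv(\log t)$, suffices for the
sharp rate at time $t$, and that it follows from the pointwise inequality
\eqref{eq:pointwise}. The proof of Theorem~\ref{t:sup} then needs no level
sets, no iterative estimates and no comparison principle. We quote only the
Euclidean Sobolev inequality and the chain rule \eqref{eq:chain} for weak
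solutions.

Section~\ref{s:aux} contains two lemmas. Theorem~\ref{t:sup} is proved in
Section~\ref{s:sup} and Theorem~\ref{t:fsp} in Section~\ref{s:fsp}.

\section{Auxiliary results}
\label{s:aux}

By \eqref{eq:powerlike}, $g(s)s^{-\alpha_{1}}$ is non-decreasing and
$g(s)s^{-\alpha_{2}}$ is non-increasing. In particular
\begin{equation}
  \label{eq:inverse}
  \ginv(\lambda z)\le\lambda^{1/\alpha_{1}}\ginv(z)\,,\qquad
  z>0\,,\ \lambda\ge1\,.
\end{equation}

\begin{lemma}
  \label{l:logsob}
  Let $0\le\rho\in W^{1,1}_{f}$, $\int\rho\di f=1$, and set
  $I=\int\abs{\nabla\rho}\di f$. Then
  \begin{equation}
    \label{eq:entropy}
    \norma{\rho f}{\frac{N}{N-1}}\le I\,,\qquad
    \int\rho\log(\rho f)\di f\le N\log I\,.
  \end{equation}
  Moreover
  \begin{equation}
    \label{eq:logsob}
    \int\rho\log\rho\di f\le AI-V
  \end{equation}
  in each of the following cases:
  \begin{enumerate}
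  \item[1)] $A=NR$ and $V=N\log R$, where $R>0$;
  \item[2)] $A=(N+1/\alpha_{1})R$ and $V=g(R)$, where $R\ge1$, provided
    $\alpha_{2}\le1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $w$ be Lipschitz with compact support. Since
  $\Div(fx/\abs{x})\ge g'(\abs{x})f$, an integration by parts gives
  \begin{equation}
    \label{eq:hardy}
    \int g'(\abs{x})\abs{w}\di f\le\int\abs{\nabla w}\di f\,.
  \end{equation}
  The Euclidean Sobolev inequality
  $\norma{F}{N/(N-1)}\le\frac12\norma{\nabla F}{1}$, valid for
  $F\in W^{1,1}(\RN)$ (see \cite{Nir}), therefore yields
  \begin{equation*}
    \norma{wf}{\frac{N}{N-1}}
    \le\frac12\int\big(\abs{\nabla w}+g'(\abs{x})\abs{w}\big)\di f
    \le\int\abs{\nabla w}\di f\,.
  \end{equation*}
  By density both inequalities hold for $w=\rho$. Jensen's inequality for the
  probability measure $\rho\di f$ completes the proof of \eqref{eq:entropy}:
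  \begin{equation*}
    \int\rho\log(\rho f)\di f
    \le(N-1)\log\int(\rho f)^{\frac{N}{N-1}}\di x\le N\log I\,.
  \end{equation*}
  Case 1) follows, because $f\ge1$ and $\log I\le RI-\log R$.

  If $\alpha_{2}\le1$, we have
  \begin{equation}
    \label{eq:pointwise}
    g(R)\le g(s)+\frac{R}{\alpha_{1}}g'(s)\,,\qquad s>0\,.
  \end{equation}
  This is clear for $s\ge R$, while for $s<R$ we have
  $g(R)/R\le g(s)/s\le g'(s)/\alpha_{1}$. Hence
  $\log\rho\le\log(\rho f)+Rg'(\abs{x})/\alpha_{1}-g(R)$. Integrate against
  $\rho\di f$, and use \eqref{eq:entropy}, \eqref{eq:hardy} and
  $\log I\le RI$, to get case 2).
\end{proof}

From now on $u$ is a weak solution and \emph{we assume $M=1$}. Indeed
$U(x,t)=M^{-1}u(x,M^{-k}t)$ is a solution with this property, and the
estimates \eqref{eq:sup}, \eqref{eq:fsp} for $U$ are equivalent to those for
$u(x,t)=MU(x,M^{k}t)$.

As usual, $\nabla u$ stands for $\beta v^{\beta-1}\nabla v$ where $u>0$, and
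integrands containing $\nabla u$ are zero where $u=0$. For $a>0$ the power
$u^{a}$ is the limit of $(\min(u,n)^{a}-1/n)_{+}$, which are Lipschitz
functions of $v$. Thus the formal gradient of $u^{a}$, or of its product with
a cutoff function, is the weak gradient whenever it is integrable.

We use the equation through the standard chain rule
\begin{equation}
  \label{eq:chain}
  \Big[\int\Phi(u)\zeta\di f\Big]_{t_{1}}^{t_{2}}
  +\int_{t_{1}}^{t_{2}}\!\!\int
  u^{m-1}\abs{\nabla u}^{p-2}\nabla u\cdot\nabla\big(\phi(u)\zeta\big)
  \di f\di\tau=0\,.
\end{equation}
Here $0<t_{1}<t_{2}$, and $\zeta=\zeta(x)\ge0$ is bounded and Lipschitz. The
function $\phi$ is non-decreasing and piecewise $C^{1}$, $\phi(0)=0$,
$z\mapsto\phi(z^{\beta})$ is Lipschitz, and $\Phi(z)=\int_{0}^{z}\phi$. (One
tests the equation with the forward and backward Steklov averages of
$\phi(u)\zeta$, and the convexity of $\Phi$ gives two opposite inequalities;
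cf.\ \cite[Lemma~1.5]{AL}.) For $r\ge r_{0}$ we define
\begin{equation*}
  E_{r}(t)=\int u(t)^{r}\di f\,,\qquad
  D_{r}(t)=\int u(t)^{r+m-3}\abs{\nabla u(t)}^{p}\di f\,.
\end{equation*}

\begin{lemma}
  \label{l:energy}
  For every $r\ge r_{0}$, the function $E_{r}$ is finite and locally
  absolutely continuous in $(0,+\infty)$. For almost all $t>0$
  \begin{gather}
    \label{eq:energy}
    E_{r}'=-r(r-1)D_{r}\,,
    \\
    \label{eq:holder}
    \Big(\int\abs{\nabla u^{r}}\di f\Big)^{p}
    \le r^{p}D_{r}E_{r}^{\,p-1-\frac{k}{r-1}}\,.
  \end{gather}
\end{lemma}

\begin{proof}
  In \eqref{eq:chain} take $\zeta=1$ and $\phi(z)=r\min(z,n)^{r-1}$, which is
  admissible since $\beta(r-1)\ge1$. As $n\to+\infty$, monotone convergence
  gives
  \begin{equation}
    \label{eq:energy_int}
    E_{r}(t_{2})+r(r-1)\int_{t_{1}}^{t_{2}}D_{r}\di\tau=E_{r}(t_{1})
    \le+\infty\,.
  \end{equation}
  By H\"older's inequality, and by $\int u\di f\le1$,
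  \begin{gather*}
    \Big(\int\abs{\nabla u^{r}}\di f\Big)^{p}
    \le r^{p}D_{r}\Big(\int u^{r-\frac{k}{p-1}}\di f\Big)^{p-1}\,,
    \\
    \int u^{r-\frac{k}{p-1}}\di f\le E_{r}^{\,1-\frac{k}{(p-1)(r-1)}}\,.
  \end{gather*}
  So only finiteness remains to be proved. It holds for $r=r_{0}$ by
  Definition~\ref{d:weak}. If it holds for some $r$, the formulas above show
  that $u(t)^{r}\in W^{1,1}_{f}$ for almost all $t$. By \eqref{eq:entropy}
  and $f\ge1$, $E_{rN/(N-1)}(t)$ is then finite for almost all $t$, and hence
  for all $t>0$ by \eqref{eq:energy_int}. Induction and interpolation cover
  every $r\ge r_{0}$.
\end{proof}

\section{Proof of Theorem~\ref{t:sup}}
\label{s:sup}

The next lemma turns one inequality of the form \eqref{eq:logsob} into a
$\sup$ bound.

\begin{lemma}
  \label{l:main}
  Let $A$, $V$ be as in either case of Lemma~\ref{l:logsob}. Given $t>0$ and
  $L\ge r_{0}$, define $h>0$ by
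  \begin{equation}
    \label{eq:h}
    h^{k}=\Big(4p+\frac2k\Big)\frac{A^{p}}{tL}\,.
  \end{equation}
  If $V+\log h\ge L$, then $\norma{u(t)}{\infty}\le e^{2p}h$.
\end{lemma}

\begin{proof}
  We may assume $u(t)\not\equiv0$, so that $E_{r}>0$ in $(0,t]$. For
  $0<\tau<t$ let
  \begin{equation*}
    \sigma=\min\Big(1,2-\frac{2\tau}{t}\Big)\,,\quad
    r=L\sigma^{-p}\,,\quad
    y=\frac{\log E_{r}(\tau)}{r-1}\,,\quad
    \rho=\frac{u(\tau)^{r}}{E_{r}(\tau)}\,,
  \end{equation*}
  and let $I=\int\abs{\nabla\rho}\di f$. Thus $r=L$ for $\tau\le t/2$, and
  $r\to+\infty$ as $\tau\to t$.

  \textbf{First step: the differential inequality.}
  The derivative $\partial_{r}E_{r}=\int u^{r}\log u\di f$ is continuous in
  $(r,\tau)$, since by interpolation $u$ is continuous in time with values in
  every $L^{r}_{f}$, $1<r<+\infty$. For almost all $\tau$, $D_{r}$ is
  continuous in $r$, and $D_{r}\le D_{r_{1}}+D_{r_{2}}$ when
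  $r_{1}\le r\le r_{2}$. Therefore $y$ is locally absolutely continuous and
  can be differentiated by the usual rules. From \eqref{eq:energy} and
  \eqref{eq:holder} we get
  \begin{equation*}
    y'=\frac{r'}{r(r-1)}X-r\frac{D_{r}}{E_{r}}
    \le\frac{r'}{r(r-1)}X-r^{1-p}e^{ky}I^{p}\,,
  \end{equation*}
  where
  \begin{equation*}
    X:=r\Big(\int\rho\log u\di f-y\Big)=\int\rho\log\rho\di f-y\,.
  \end{equation*}
  We have $X\ge0$, because by Jensen's inequality
  \begin{equation*}
    -\frac{r-1}{r}X=\int\rho\log\frac{u}{\rho}\di f\le\log\int u\di f\le0\,.
  \end{equation*}
  On the other hand, when $y>\log h$, \eqref{eq:logsob} gives
  $X\le AI-V-y\le AI-L$. Since $r>2$, we conclude that for almost all $\tau$
  such that $y(\tau)>\log h$
  \begin{equation}
    \label{eq:ode}
    AI\ge L\,,\qquad
    y'\le\frac{2r'}{r^{2}}AI-r^{1-p}e^{ky}I^{p}\,.
  \end{equation}

  \textbf{Second step: the interval $(0,t/2)$.}
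  We claim that $y(t/2)\le\log h$. Here $r=L$, so $y$ is non-increasing. If
  the claim were false, \eqref{eq:ode} would hold almost everywhere in
  $(0,t/2)$ and would give $y'\le-LA^{-p}e^{ky}$, that is
  $(e^{-ky})'\ge kLA^{-p}$. Then by \eqref{eq:h}
  \begin{equation*}
    e^{-ky(t/2)}\ge\frac{ktL}{2A^{p}}\ge h^{-k}\,,
  \end{equation*}
  a contradiction.

  \textbf{Third step: the interval $(t/2,t)$.}
  Here $r'/r^{2}=2p\sigma^{p-1}/(tL)$ and
  $r^{1-p}=L^{1-p}\sigma^{p(p-1)}$. Put $\xi=\sigma^{p-1}AI/L$. Where
  $y>\log h$, \eqref{eq:ode} and \eqref{eq:h} yield
  \begin{equation*}
    y'\le\frac{4p}{t}\,(\xi-\xi^{p})\le\frac{4p}{t}\,.
  \end{equation*}
  Since $(y-\log h)_{+}$ vanishes at $t/2$, it follows that $y\le\log h+2p$
  in $(t/2,t)$. Consequently, for $r=r(\tau)$,
  \begin{equation*}
    \int u(t)^{r}\di f\le E_{r}(\tau)\le(e^{2p}h)^{r-1}\,.
  \end{equation*}
  Take the $r$-th root and let $\tau\to t$.
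\end{proof}

To prove Theorem~\ref{t:sup}, we use case 2) of Lemma~\ref{l:logsob} with
\begin{equation*}
  L=\log t\ge\max(r_{0},g(1))\,,\qquad
  R=\ginv\big((1+2/k)L\big)\ge1\,.
\end{equation*}
As $A\ge1$ and $L\le t$, we have $h^{k}\ge t^{-2}$, so that
$V+\log h\ge g(R)-2L/k=L$. Lemma~\ref{l:main} and \eqref{eq:inverse} now give
\begin{equation*}
  \norma{u(t)}{\infty}^{k}\le c\,\frac{R^{p}}{t\log t}
  \le c\,\frac{\ginv(\log t)^{p}}{t\log t}\,,
\end{equation*}
which is \eqref{eq:sup}.\qed

\section{Proof of Theorem~\ref{t:fsp}}
\label{s:fsp}

We use local energy estimates, as in \cite[Section~5]{AT1}. Thanks to
Lemma~\ref{l:main}, a single iteration is enough. In this section $\alpha_{2}$
is arbitrary, and $c$ denotes constants depending on $N$, $p$, $m$. Fix $t>0$
and set
\begin{equation*}
  K=Nk+p\,,\qquad q=1+\frac1N\,,\qquad
  Y(R)=\int_{0}^{t}\!\!\int_{\abs{x}>R}u^{q+k}\di f\di\tau\,.
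\end{equation*}

\textbf{First step: an energy inequality up to the initial time.}
Apply Lemma~\ref{l:main} at time $\tau$, in case 1) of Lemma~\ref{l:logsob},
with $L=r_{0}$ and with $R$ determined by $hR^{N}=e^{r_{0}}$. Then
$R=c\tau^{1/K}$, and $\norma{u(\tau)}{\infty}\le c\tau^{-N/K}$. Hence
\begin{equation}
  \label{eq:Y0}
  Y(0)\le\int_{0}^{t}\norma{u(\tau)}{\infty}^{k+\frac1N}\di\tau
  \le c\,t^{\frac{p-1}{K}}\,.
\end{equation}
For $\eta>0$ let $\phi_{\eta}(z)=(z^{-1/(N(p-1))}+\eta)^{1-p}$ and
$\Phi_{\eta}(z)=\int_{0}^{z}\phi_{\eta}$. A direct calculation shows that
\begin{equation*}
  \phi_{\eta}\le\eta^{1-p}\,,\qquad
  z^{m-1}\phi_{\eta}(z)^{p}\phi_{\eta}'(z)^{1-p}=N^{p-1}z^{q+k}\,.
\end{equation*}
Let $0\le\zeta\le1$ be Lipschitz with compact support. We use
\eqref{eq:chain} with $\phi=(\phi_{\eta}-\eps)_{+}$ and with $\zeta^{p}$ in
place of $\zeta$, and apply Young's inequality to the term containing
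$\nabla\zeta$. Letting $t_{1}\to0$ and then $\eps\to0$, we find for
$0<t_{2}\le t$
\begin{multline}
  \label{eq:cacc}
  \int\Phi_{\eta}(u(t_{2}))\zeta^{p}\di f
  +\frac12\int_{0}^{t_{2}}\!\!\int
  \phi_{\eta}'(u)u^{m-1}\abs{\nabla u}^{p}\zeta^{p}\di f\di\tau
  \\
  \le\eta^{1-p}\int u_{0}\zeta^{p}\di f
  +c\int_{0}^{t}\!\!\int u^{q+k}\abs{\nabla\zeta}^{p}\di f\di\tau\,.
\end{multline}
Since $Y(0)<+\infty$, a cutoff at infinity extends \eqref{eq:cacc} to all
Lipschitz functions $0\le\zeta\le1$.

\textbf{Second step: a recursive inequality.}
Let $R\ge R_{*}\ge R_{0}$, $\delta>0$, and
$\zeta=\min(1,(\abs{x}-R)_{+}/\delta)$. Put $w=\zeta^{p/q}u$ and
\begin{gather*}
  S(\tau)=\int w^{q}\di f\,,\qquad P(\tau)=\int w^{q+k}\di f\,,
  \\
  G(\tau)=\int\big(u^{q+m-3}\abs{\nabla u}^{p}\zeta^{p}
  +u^{q+k}\abs{\nabla\zeta}^{p}\big)\di f\,.
\end{gather*}
We have $u_{0}\zeta=0$. As $\eta\downarrow0$, $\Phi_{\eta}(z)$ and
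$\phi_{\eta}'(z)$ increase to $z^{q}/q$ and $z^{q-2}/N$ respectively, so
\eqref{eq:cacc} gives
\begin{equation}
  \label{eq:SG}
  \sup_{0<\tau<t}S(\tau)+\int_{0}^{t}G\di\tau\le c\,\delta^{-p}Y(R)\,.
\end{equation}
For almost every $\tau$ with $P(\tau)>0$ we may apply \eqref{eq:entropy} to
$\rho=w^{q+k}/P$. Here $I\le c(G/P)^{1/p}$ by H\"older's inequality, and
$\log f\ge g(R_{*})$ where $\rho>0$. Jensen's inequality gives
$\int\rho\log w^{-k}\di f\le\log(S/P)$. Therefore
\begin{equation*}
  \frac{q+k}{k}\log\frac{P}{S}-\log P
  \le\int\rho\log\rho\di f
  \le\frac{N}{p}\log\frac{cG}{P}-g(R_{*})\,,
\end{equation*}
that is $P^{Nk+pq}\le c\,e^{-pkg(R_{*})}G^{Nk}S^{p(q+k)}$. We integrate the
resulting bound for $P$ in time, using H\"older's inequality and
\eqref{eq:SG}. With $\theta=pk/(Nk+pq)$ and $Q=t^{q/k}e^{-g(R_{*})}$ we obtain
\begin{equation}
  \label{eq:rec}
  Y(R+\delta)\le\int_{0}^{t}P\di\tau
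  \le c\,Q^{\theta}\big(\delta^{-p}Y(R)\big)^{1+\theta}\,.
\end{equation}

\textbf{Third step: conclusion.}
By \eqref{eq:rec}, the numbers $Y_{n}=Y(R_{*}+1-2^{-n})$ satisfy
$Y_{n+1}\le c\,b^{n}Q^{\theta}Y_{n}^{1+\theta}$, where $b=2^{p(1+\theta)}$. As
in \cite[Chapter~II, Lemma~5.6]{LSU}, induction gives
$Y_{n}\le b^{-n/\theta}Y_{0}\to0$, provided
$c(QY_{0})^{\theta}\le b^{-1/\theta}$. By \eqref{eq:Y0},
\begin{equation*}
  QY_{0}\le c\,t^{\frac qk+\frac{p-1}{K}}e^{-g(R_{*})}\,.
\end{equation*}
Hence the condition is met if we choose
\begin{equation*}
  R_{*}=\max\big(R_{0},\ginv(\gamma\log(e+t))\big)
\end{equation*}
with $\gamma=\gamma(N,p,m)\ge1$ large enough. Thus $Y(R_{*}+1)=0$, and by
continuity in time $u(t)=0$ for $\abs{x}>R_{*}+1$. This implies
\eqref{eq:fsp}, in view of \eqref{eq:inverse} and of
$\ginv(\log(e+t))\ge\ginv(1)\ge\min(1,g(1)^{-1/\alpha_{1}})$.\qed

\begin{remark}
  \label{r:mass}
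  The first step makes no use of the support of $u_{0}$. Take $\zeta=1$ in
  \eqref{eq:cacc}, multiply by $\eta^{p-1}$ and let $\eta\to+\infty$. Since
  $\eta^{p-1}\Phi_{\eta}(z)$ increases to $z$, we get
  $\int u(t)\di f\le\int u_{0}\di f$ for all $t>0$. Together with the initial
  condition, this shows that $M=\norma{u_{0}f}{1}$ for every weak solution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL}
H.~W. Alt and S.~Luckhaus,
\emph{Quasilinear elliptic-parabolic differential equations},
Math. Z. \textbf{183} (1983), 311--341.

\bibitem{AT1}
D.~Andreucci and A.~F. Tedeev,
\emph{The Cauchy problem for doubly degenerate parabolic equations with
  weights},
NoDEA Nonlinear Differential Equations Appl. \textbf{32} (2025), Paper
No.~26. Statements and formulas are quoted from arXiv:2410.23075.

\bibitem{AT2}
D.~Andreucci and A.~F. Tedeev,
\emph{A supersolution approach to doubly degenerate parabolic equations with
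  weights},
arXiv:2512.20373 (2025).

\bibitem{BCLS}
D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste,
\emph{Sobolev inequalities in disguise},
Indiana Univ. Math. J. \textbf{44} (1995), 1033--1074.

\bibitem{BG}
M.~Bonforte and G.~Grillo,
\emph{Super and ultracontractive bounds for doubly nonlinear evolution
  equations},
Rev. Mat. Iberoamericana \textbf{22} (2006), 111--129.

\bibitem{CG}
F.~Cipriani and G.~Grillo,
\emph{Uniform bounds for solutions to quasilinear parabolic equations},
J. Differential Equations \textbf{177} (2001), 209--234.

\bibitem{DS}
E.~B. Davies and B.~Simon,
\emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and
  Dirichlet Laplacians},
J. Funct. Anal. \textbf{59} (1984), 335--395.

\bibitem{GM}
G.~Grillo and M.~Muratori,
\emph{Smoothing effects for the porous medium equation on Cartan--Hadamard
  manifolds},
Nonlinear Anal. \textbf{131} (2016), 346--362.

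\bibitem{GMV}
G.~Grillo, M.~Muratori and J.~L. V\'azquez,
\emph{The porous medium equation on Riemannian manifolds with negative
  curvature. The large-time behaviour},
Adv. Math. \textbf{314} (2017), 328--377.

\bibitem{Gross}
L.~Gross,
\emph{Logarithmic Sobolev inequalities},
Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{Kol}
A.~V. Kolesnikov,
\emph{On isoperimetric inequalities for log-convex measures},
arXiv:0805.1584 (2008).

\bibitem{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva,
\emph{Linear and quasilinear equations of parabolic type},
American Mathematical Society, Providence, RI, 1968.

\bibitem{MR}
M.~Muratori and A.~Roncoroni,
\emph{Sobolev-type inequalities on Cartan--Hadamard manifolds and applications
  to some nonlinear diffusion equations},
Potential Anal. \textbf{57} (2022), 129--154.

\bibitem{Nir}
L.~Nirenberg,
\emph{On elliptic partial differential equations},
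Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Surig}
P.~S\"urig,
\emph{Long time upper bounds for solutions of Leibenson's equation on
  Riemannian manifolds},
arXiv:2604.23227 (2026).

\end{thebibliography}

\end{document}
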